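# Pseudoclassical description of higher spins with the least number of Grassmann variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive particle of helicity $s$ in $2+1$ dimensions is described pseudoclassically by about $4\sqrt{|s|}$ Grassmann variables, in place of the $8|s|$ of the Gitman–Tyutin model. The new action has one local supersymmetry for every spin. Its quantization gives a single polarization state and the Bargmann–Wigner equations. The least number of Grassmann variables in a covariant model is shown to be exactly $\lceil 4\sqrt{|s|}\,\rceil$, and a model attaining it is given for each integer and half-integer $s$. For Weyl particles in $3+1$ dimensions the least number is also of order $\sqrt{|s|}$. For every massive representation in $D$ dimensions it is of order $s^{d/(d+1)}$, where $d=D-3$ for $D=4,6$ and $d=D-2$ otherwise.

## 1. Introduction

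This paper determines how many anticommuting variables are needed to describe a free relativistic particle of given spin.

Spin one-half is described by one Grassmann vector and, in the massive case, one Grassmann scalar [1]. The standard way to reach spin $s=N/2$ is to take $N$ copies of these variables, with $N$ local supersymmetries [2]. In $2+1$ dimensions an irreducible massive representation has only one polarization state. A supersymmetric action with this property was found for spin one-half in [3]. Gitman and Tyutin [4] extended it to all integer and half-integer helicities, using $4N$ Grassmann variables and $2N+1$ gauge fields, and gave a similar model for Weyl particles. Later constructions, such as the odd-dimensional models of [5] and the coset construction of [6], also use $2s$ supersymmetries. In all the models of this kind known to us, the number of Grassmann variables grows at least linearly with the spin.

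Linear growth is unnecessary. A Grassmann tensor of rank $j$ in $2+1$ dimensions has $2j+1$ components, but its oscillators carry helicities $1,2,\dots,j$, whose sum is quadratic in $j$. We use this to obtain the following results. Here $n$ counts the real odd variables other than Lagrange multipliers, and we take $s>0$, since a reflection reverses its sign.

1. For every $s\in\frac12\mathbb N$ there is a model with $n<4\sqrt s+7$, first-class constraints and only three gauge fields. Its Dirac quantization is equivalent to the Bargmann–Wigner equations of [4].
2. Every covariant model, in the sense of Sect. 4.1, has $n\ge4\sqrt s$. The value $n=\lceil4\sqrt s\,\rceil$ is attained for every $s$.
3. For Weyl particles in $3+1$ dimensions the least $n$ is of order $\sqrt s$.
4. For an arbitrary massive representation in $D\geq4$ dimensions the least $n$ is of order $s^{d/(d+1)}$, with $d$ as in the abstract.

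Some values in $2+1$ dimensions are:

| $s$ | 1/2 | 1 | 3/2 | 2 | 3 | 10 | 100 |
|---|---|---|---|---|---|---|---|
| model of [4] | 4 | 8 | 12 | 16 | 24 | 80 | 800 |
| model of Sect. 2 | 4 | 8 | 6 | 8 | 8 | 16 | 42 |
| least possible $n$ | 3 | 4 | 5 | 6 | 7 | 13 | 40 |

Several ingredients are known from other settings. World-line fermions in arbitrary representations, with a constraint on their number, are used to describe colour [7]. The relation between $sl_2$ modules and subset sums of $\{1,\dots,j\}$ appears in [8]. Highest weights obtained by filling half of the weights of a representation are studied in [9]. Spin can also be described without Grassmann variables, by a monopole term in momentum space or by additional commuting variables [10]. Such models lie outside the class to which our lower bounds apply.

We first give the supersymmetric action and quantize it. We then prove the lower bound and construct the models that attain it. The last two sections treat Weyl particles and higher dimensions.

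## 2. The action, its symmetries and constraints

Let $\eta_{\mu\nu}={\rm diag}(1,-1,-1)$, and let $V_j$ be the real irreducible representation of $SL(2,\mathbb R)$ of dimension $2j+1$. Its generators $t^\mu$ are real matrices, normalized so that $t^0$ has the eigenvalues $ih$, $h=-j,\dots,j$. The matrix

$$\Lambda=\pi_\mu t^\mu/m$$

generates the Lorentz transformations that fix the momentum $\pi$. On the mass shell it is conjugate to $\pm t^0$. For integer $j$, $V_j$ consists of the symmetric traceless tensors of rank $j$, and contraction gives an invariant symmetric form $\langle\ ,\ \rangle$.

Put $N=2s$ and $\Delta_j=j(j+1)/2$. Choose the least integer $j$ such that

$$\Delta_j\ge N,\qquad \Delta_j\equiv N\pmod 2 .$$

Let $j_0$ be the least integer with $\Delta_{j_0}\ge N$. The parities of $\Delta_j$ run odd, odd, even, even, so $j\le j_0+2$. Since $(2j_0-1)^2=8\Delta_{j_0-1}+1<8N$, we have

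$$2j+2<4\sqrt s+7. \tag{1}$$

The integer $k=(\Delta_j-N)/2$ obeys $2k<\Delta_j-\Delta_{j_0-1}\le3j$. It is therefore the sum of the elements of a set $I\subset\{1,\dots,j\}$ of the form $\emptyset$, $\{k\}$ or $\{k-j,j\}$. Define

$$F=\Lambda\prod_{a\in I}\Big[\Lambda^2+(a-\tfrac12)^2\Big]\Big[\Lambda^2+(a+\tfrac12)^2\Big]. \tag{2}$$

Where $\Lambda=ih$, this matrix equals $if(h)$, with $f$ a real odd polynomial. For $h=1,\dots,j$, the number $f(h)$ is negative if $h\in I$ and positive otherwise.

The odd variables are a tensor $\psi\in V_j$ and a scalar $\psi^3$, so $n=2j+2$. We write

$$\theta=(\psi,\psi^3),\qquad (\theta,\theta')=-\langle\psi,\psi'\rangle+\psi^3\psi'^3 .$$

The matrices $\Lambda$ and $F$ act as zero on $\psi^3$ and are antisymmetric with respect to this form. Let $u(\pi)\in V_j$ be the traceless part of $\pi^{\mu_1}\cdots\pi^{\mu_j}$, normalized by $\langle u,u\rangle=m^2(\pi^2/m^2)^j$. The vector $v=(u,m)$ satisfies

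$$\Lambda v=Fv=0,\qquad (v,v)=-\rho\,(\pi^2-m^2),\qquad \rho=\sum_{l=0}^{j-1}(\pi^2/m^2)^l . \tag{3}$$

The action is

$$S=\int_0^1\Big[\pi_\mu\dot x^\mu+\frac i2(\theta,\dot\theta)+\frac e2(\pi^2-m^2)-i\chi Q-\kappa T\Big]d\tau, \tag{4}$$

$$Q=(v,\theta),\qquad T=\frac i2(\theta,F\theta)-c,\qquad c=\frac12\sum_{h=1}^j|f(h)| ,$$

with $e,\kappa$ even and $\chi$ odd. For $s=1/2$ we have $j=1$, $u=\pi$ and $F=\Lambda$. Eliminating $\pi$ and rescaling the variables then gives the action of [3].

The action (4) is invariant under the restricted Poincaré group and under reparametrizations. Using (3) and the antisymmetry of $F$, one finds that it is also invariant under

$$\delta\theta=-\epsilon v,\quad \delta x^\mu=i\epsilon\frac{\partial Q}{\partial\pi_\mu},\quad \delta\chi=\dot\epsilon,\quad \delta e=2i\rho\chi\epsilon ,$$

$$\delta\theta=\alpha F\theta,\quad \delta x^\mu=\alpha\frac{\partial T}{\partial\pi_\mu},\quad \delta\kappa=\dot\alpha ,$$

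where $\epsilon(\tau)$ is odd and $\alpha(\tau)$ is even. The first transformation is the local supersymmetry. The constraints $\pi^2-m^2$, $Q$ and $T$ are first class, because their only nonzero bracket is

$$\{Q,Q\}=i\rho\,(\pi^2-m^2).$$

As in [3,4], $T$ is a nilpotent function minus a number, and it is to be imposed on the state vectors.

We fix the overall sign of $t^\mu$ so that the spin part of the vector dual to the angular momentum tensor is $S^\mu=\frac i2(\theta,t^\mu\theta)$. The Pauli–Lubanski scalar is then

$$W=\pi_\mu S^\mu=\frac{im}2(\theta,\Lambda\theta). \tag{5}$$

## 3. Quantization

### 3.1 Physical states

In the Dirac quantization $\hat\pi_\mu=-i\partial_\mu$ and

$$[(a,\hat\theta),(b,\hat\theta)]_+=(a,b)$$

for numerical vectors $a,b$. The wave function $\Psi(x)$ takes values in the irreducible module $\mathcal R$ of this Clifford algebra, of dimension $2^{j+1}$. The operators $\hat S^\mu$ make $\mathcal R$ a representation of the Lorentz group. There is no ordering ambiguity, and the constraint algebra is preserved: $\hat Q^2=\frac12(v,v)$ and $[\hat Q,\hat T]=0$. The physical states obey

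$$(\hat\pi^2-m^2)\Psi=0,\qquad \hat Q\Psi=0,\qquad \hat T\Psi=0. \tag{6}$$

We show that *at each point of the mass shell these equations have exactly one solution up to a factor, and its helicity is $s$.*

Fix $\pi$ on either sheet. The space of the $\theta$'s is the orthogonal sum of $\ker\Lambda$ and of one plane for each $h=1,\dots,j$. Such a plane has a basis $e_1,e_2$ with

$$\Lambda e_1=he_2,\qquad \Lambda e_2=-he_1,\qquad (e_a,e_b)=\varsigma\delta_{ab},\quad \varsigma=\pm1 .$$

If $\theta^1,\theta^2$ are the coordinates in this plane, then $\sigma_h=-2i\varsigma\hat\theta^1\hat\theta^2$ satisfies $\sigma_h^2=1$. The $\sigma_h$ commute with each other, and

$$\frac{\hat W}m=\frac12\sum_h h\,\sigma_h,\qquad \hat T=\frac12\sum_h\big(f(h)\sigma_h-|f(h)|\big). \tag{7}$$

The generators of a plane reverse the sign of its $\sigma_h$ and leave the others unchanged. Hence every set of signs occurs, with multiplicity $2^{j+1}/2^j=2$.

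No term in $\hat T$ has a positive eigenvalue. Thus $\hat T\Psi=0$ means that $\sigma_h=-1$ for $h\in I$ and $\sigma_h=1$ otherwise. The two-dimensional space so selected is an irreducible module of the Clifford algebra of $\ker\Lambda$. By (3), $v$ is a nonzero null vector in $\ker\Lambda$. So $\hat Q$ acts on this space as a nonzero nilpotent $2\times2$ matrix, and its kernel is a line. On this line

$$\hat W=\frac m2(\Delta_j-2k)=ms .$$

The positive-frequency solutions therefore carry the irreducible representation of mass $m$ and helicity $s$. The negative-frequency solutions describe the antiparticle, as in [4].

### 3.2 Bargmann–Wigner form of the equations

Consider the Bargmann–Wigner equations [11] for a symmetric multispinor,

$$(i\gamma^\mu\partial_\mu-m)_{\alpha_1}{}^{\beta}\,\varphi_{\beta\alpha_2\dots\alpha_N}=0 . \tag{8}$$

We use the $\gamma$-matrices of [4], for which $\hat W=\frac i2\gamma^\mu\partial_\mu$ on a spinor. *The systems (6) and (8) are related by a local change of fields with a local inverse.*

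Decompose $\mathcal R$ into irreducible Lorentz components of spins $J_b$, and let $\Psi_b$ be the corresponding parts of $\Psi$. For $J-s$ a non-negative integer, define two differential operators. The operator $R_J$ multiplies $\varphi$ by $J-s$ factors $\hat\pi_{\alpha\beta}$ and symmetrizes. The operator $R'_J$ contracts a multispinor of rank $2J$ with $J-s$ factors $\hat\pi^{\alpha\beta}$.

In the rest frame, represent symmetric multispinors by homogeneous polynomials in variables $y_+,y_-$ of helicities $\pm\frac12$. The solution of (8) is $y_+^{2s}$. The only vector of helicity $s$ in spin $J$ is $y_+^{J+s}y_-^{J-s}$. Up to nonzero factors, $R_J$ is multiplication by $(y_+y_-)^{J-s}$ and $R'_J$ is $(\partial_+\partial_-)^{J-s}$. Each operator therefore maps one of these two lines onto the other.

The solution of (6) has helicity $s$, so at this momentum it has the form

$$\Psi_b=c_bR_{J_b}\varphi , \tag{9}$$

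with constants $c_b$ that are not all zero. All the equations and maps are polynomial in $\pi$ and covariant under the complex Lorentz group. That group acts transitively on the complex quadric $\pi^2=m^2$, so (9) holds on both sheets with the same constants. For any $b$ with $c_b\ne0$, the inverse map is $\varphi={\rm const}\cdot R'_{J_b}\Psi_b$.

### 3.3 A second-order action

For $j>1$ the constraints in (4) are nonlinear in the momentum. The square-root law survives if $Q$ and $T$ are required to be linear in $\pi$, as they are in [4].

Write

$$N-1=\sum_a q_a^2,\qquad q_a\in\mathbb N. \tag{10}$$

Take $q_1=\lfloor\sqrt{N-1}\rfloor$. The remainder is at most $2q_1$ and is a sum of at most four squares by Lagrange's theorem. This gives

$$\sum_a q_a\le\sqrt N+2\sqrt2\,N^{1/4}. \tag{11}$$

Let $\theta$ consist of $\psi^\mu$, $\psi^3$ and multiplets $\xi_a\in V_{q_a-1/2}\otimes\mathbb R^2$. Both factors in this product have invariant antisymmetric forms, whose product is symmetric. In (4) set $v=(\pi,m,0,\dots,0)$, $F=\Lambda$ and $c=s$. The symmetries of Sect. 2 hold with $\rho=1$, and eliminating $\pi$ gives

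$$L=-\frac{z^2}{2e}-\frac{m^2}2e+\frac i2(\theta,\dot\theta)-im\chi\psi^3+s\kappa,\qquad z^\mu=\dot x^\mu+i\chi\psi^\mu-\frac\kappa mS^\mu .$$

The multiplet $\xi_a$ contributes two planes for each $h=\frac12,\frac32,\dots,q_a-\frac12$, and nothing to $\ker\Lambda$. By (7), the largest eigenvalue of $\hat W/m$ is $\frac12+\frac12\sum q_a^2=s$. The constraint $\hat T$ thus sets every $\sigma$ equal to $1$, and $\hat Q$ again leaves one state. The argument of Sect. 3.2 applies unchanged. The number of variables is

$$n=4+4\sum_a q_a\le 4\sqrt{2s}+O(s^{1/4}).$$

## 4. The least number of Grassmann variables

### 4.1 The lower bound

We call a model *covariant* if its phase-space action has the form

$$S=\int_0^1\Big[\pi_\mu\dot x^\mu+\frac i2\theta^TG(\pi)\dot\theta+\frac e2(\pi^2-m^2)-\lambda^\ell\Phi_\ell(\pi,\theta)\Big]d\tau . \tag{12}$$

Here the $n$ real odd variables $\theta$ transform in a finite-dimensional representation $V$ of the Lorentz group. The symmetric matrix $G$ and the constraints $\Phi_\ell$ are covariant polynomials, and the $\lambda^\ell$ are multipliers. We do not restrict the number, degree or class of the constraints, and $G$ may be degenerate. The Grassmann models of [1–5] have this form with constant $G$.

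To specify the quantization, fix a sheet of the mass shell. Let $b(\pi)$ represent the boost from the rest frame to $\pi$, and put $\theta=b\vartheta$. Let $G_0$ and $\Lambda_0$ be the rest-frame values of $G$ and $\Lambda$, so that $b^TGb=G_0$. Up to a total derivative, the kinetic terms become

$$-X^k\dot\pi_k+\frac i2\vartheta^TG_0\dot\vartheta,\qquad X^k=x^k+x^0\frac{\partial\pi_0}{\partial\pi_k}-\frac i2\vartheta^TG_0b^{-1}\frac{\partial b}{\partial\pi_k}\vartheta , \tag{13}$$

where $k=1,2$. A Lorentz transformation acts on $\vartheta$ by the Wigner rotation. The Noether charges of (13) are therefore the generators of an induced representation, with

$$W/m=\tfrac i2\,\vartheta^TG_0\Lambda_0\vartheta .$$

The null directions of $G_0$ are removed before quantization. Constraints and gauge conditions linear in $\vartheta$ may also be solved, provided this respects rotations. What remains is a subquotient $V'$ of $V$ under rotations, with a nondegenerate form. Its coordinates become Clifford generators, and $W$ is ordered antisymmetrically. The other constraints then select a subspace or a subquotient of the states. This rule includes both the canonical and the Dirac quantization of [4]. Adding a constant to $\hat W$ would amount to adding a monopole term, which is not of the form (12).

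*Every state of a covariant model has helicity $|s|\le n^2/16$.*

Indeed, split $V'$ into $\ker\Lambda_0$ and planes, as in Sect. 3.1. The eigenvalues of $\hat W/m$ are $\frac12\sum\pm h$, with one term for each plane. The numbers $h$ are among the positive weights of $V$, counted with multiplicity. An irreducible representation of dimension $n_a$ has positive weights with sum $\frac12\lfloor n_a^2/4\rfloor$. Decomposing $V$ into irreducible parts, with $\sum n_a=n$, we obtain

$$|s|\le\frac14\sum_a\Big\lfloor\frac{n_a^2}4\Big\rfloor\le\frac{n^2}{16}. \tag{14}$$

Imposing further constraints cannot create new eigenvalues, so the bound holds for the physical states. Together with (1), it shows that the model (4) is optimal up to an additive constant.

### 4.2 Models that attain the bound

*For each $s\in\frac12\mathbb N$ there is a covariant model with $n=\lceil4\sqrt s\,\rceil$ that has exactly one polarization state, of helicity $s$.*

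Take this value of $n$ and let $\theta\in V_j$, where $j=(n-1)/2$ may now be a half-integer. Put

$$\delta=\lfloor n^2/4\rfloor-4s .$$

Since $(n-1)^2<16s\le n^2$ and $\lfloor n^2/4\rfloor-\lfloor(n-1)^2/4\rfloor=\lfloor n/2\rfloor$, we have $0\le\delta<\lfloor n/2\rfloor$. For odd $n$ the number $\delta$ is even. Choose a set $I$ of positive weights of $V_j$ as follows:

- $I=\emptyset$ if $\delta=0$, or if $n$ is even and $\delta=2$;
- $I=\{\delta/2\}$ if $n$ is odd and $\delta>0$, or if $n$ is even and $\delta$ is odd;
- $I=\{\frac12,\frac{\delta-1}2\}$ if $n$ and $\delta$ are even and $\delta\ge4$.

The invariant bilinear form $\langle\ ,\ \rangle$ on $V_j$ is symmetric for integer $j$ and antisymmetric for half-integer $j$. Set $p=2$ in the first case and $p=1$ in the second, and define

$$\Gamma=\Lambda^p\prod_{a\in I}(\Lambda^2+a^2).$$

Then $\langle\ ,\Gamma\ \rangle$ is symmetric in both cases. The Lagrangian is

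$$L=\pi_\mu\dot x^\mu+\frac i2\langle\theta,\Gamma\dot\theta\rangle+\frac e2(\pi^2-m^2)-\kappa\Big[\frac i2\langle\theta,\Gamma\Lambda\theta\rangle-s\Big]. \tag{15}$$

For $j=1/2$ and $I=\emptyset$, the kinetic term is that of the massive superparticle, whose helicities $\pm1/4$ are discussed in [12].

On the mass shell, $\Gamma$ vanishes on the weights $0$ and $\pm a$, $a\in I$, and is invertible on all the others. After the reduction (13), the components of $\vartheta$ with these weights appear neither in the kinetic term nor in the constraint. They are pure gauge.

The remaining components form one plane for each positive weight $h\notin I$. Their Clifford module has a basis labelled by the signs $\sigma_h$, each set of signs occurring once. The constraint reads

$$\frac{\hat W}m=\frac12\sum_{h>0,\ h\notin I}h\,\sigma_h=s . \tag{16}$$

The largest value of this sum is

$$\frac14\Big\lfloor\frac{n^2}4\Big\rfloor-\frac12\sum_{a\in I}a=s+\frac\delta4-\frac12\sum_{a\in I}a .$$

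Unless $n$ is even and $\delta=2$, this equals $s$, and the only solution of (16) has all $\sigma_h=1$. In the remaining case it equals $s+\frac12$. Reversing $\sigma_h$ lowers the sum by $h$, so the only solution has $\sigma_{1/2}=-1$ and all other signs positive.

There is thus one state on each sheet, with helicity $s$. Combining this with (14), the least number of Grassmann variables is

$$\boxed{\,n_{\min}(s)=\big\lceil4\sqrt{|s|}\,\big\rceil\,} \tag{17}$$

for every nonzero integer or half-integer $s$.

## 5. Weyl particles in 3+1 dimensions

The Weyl model of [4] has $4N$ Grassmann variables. We now construct one with

$$n\le8\sqrt N+O(N^{1/4}).$$

Use the decomposition (10). Take a real odd vector $\psi^\mu$ and complex odd multiplets $\xi_a$ in the representations

$$E_a=(q_a-\tfrac12,\,0)\oplus(0,\,q_a-\tfrac12).$$

Each $E_a$ has an invariant Hermitian form pairing its two summands, which defines $\bar\xi_a$. Thus $n=4+8\sum q_a$, and (11) gives the stated count. Let $W^\mu$ be the Pauli–Lubanski vector built from all the odd variables, and take

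$$L=\pi_\mu\dot x^\mu-\frac i2\psi_\mu\dot\psi^\mu+i\sum_a\bar\xi_a\dot\xi_a+\frac e2\pi^2-i\chi\,\pi_\mu\psi^\mu-\kappa_\mu(W^\mu-s\pi^\mu)-\sum_a\beta_a(\bar\xi_a\xi_a-q_a). \tag{18}$$

The vector constraint has the same form as in [4]. All the constraints are first class. The bracket of $\pi\cdot\psi$ with itself is proportional to $\pi^2$, and

$$\{W^\mu,W^\nu\}\propto\varepsilon^{\mu\nu\rho\sigma}(W_\rho-s\pi_\rho)\pi_\sigma .$$

The other brackets vanish.

We order $\bar\xi_a\xi_a$ normally, so that it counts quanta. The last constraints in (18) then place the wave function in

$$\big[(\tfrac12,0)\oplus(0,\tfrac12)\big]\otimes\bigotimes_a\wedge^{q_a}E_a .$$

The space $\wedge^qE$ is the sum of the products $\wedge^r(q-\frac12,0)\otimes\wedge^{q-r}(0,q-\frac12)$. The highest left spin in such a product is the sum of the $r$ largest weights, namely $r(2q-r)/2$. This is at most $q^2/2$, with equality only for $r=q$. For $r=q$ the highest left spin occurs once and the right spin is zero. Since $s=\frac12+\frac12\sum q_a^2$, the wave function has exactly one Lorentz component $(A,B)$ with $A\ge s$, and it is $(s,0)$.

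At a nonzero null momentum, the equation $\hat W^\mu\Psi=s\pi^\mu\Psi$ says that $\Psi$ has helicity $s$ and is annihilated by the two null rotations fixing $\pi$. In $(A,B)$ the only vector annihilated by them is $|A,A\rangle\otimes|B,-B\rangle$, of helicity $A-B$ [13]. Hence only the component $(s,0)$ survives, and it has one state at each momentum.

This state is a product of highest-weight vectors. Its spinor factor solves the Weyl equation, so the constraint $\hat\pi\cdot\hat\psi\,\Psi=0$ holds as well. The quantum theory is therefore

$$\partial^{\dot\alpha\alpha_1}\varphi_{\alpha_1\dots\alpha_N}=0,$$

the massless Bargmann–Wigner equation for helicity $s$.

For the lower bound, restrict the representation of the odd variables to an $SL(2,\mathbb R)$ subgroup containing the rotations about the direction of motion. The estimate (14) for this rotation generator gives $n\ge4\sqrt s$. The order $\sqrt s$ is thus optimal.

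## 6. Massive particles in $D$ dimensions

Let $D\ge4$ and $K={\rm Spin}(D-1)$. A massive particle is labelled by a highest weight $w$ of $K$. Take $w\neq0$, and let $s$ be the largest eigenvalue of the rotation generator $S_{12}$ in this representation. Covariant models and their quantization are defined as in Sect. 4.1, with $K$ as the rotation group. Let $n_D(w)$ be the least $n$ for a model whose rest-frame states form exactly the representation $w$.

*There are positive constants $C_1,C_2$, depending only on $D$, such that*

$$C_1\,s^{d/(d+1)}\le n_D(w)\le C_2\,s^{d/(d+1)},\qquad d=\begin{cases}D-3,&D=4,6,\\ D-2,&\text{otherwise.}\end{cases} \tag{19}$$

All implied constants below depend only on $D$. We do not determine the best $C_1,C_2$.

### 6.1 The lower bound

Let $d_i$ be the number of positive roots of $so(D,\mathbb C)$ that contain the $i$-th simple root. With $R=\lfloor D/2\rfloor$, one has $d_i=i(2D-3i-1)/2$ for $1\le i\le R$, except that $d_{R-1}=d_R$ for even $D$. This expression is concave in $i$, and comparing its end values gives $\min_id_i=d$.

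In Weyl's dimension formula every factor is at least one. The $d_i$ factors just counted are bounded below by a constant times the $i$-th Dynkin label. An irreducible Lorentz representation with largest label $l$ thus has dimension at least ${\rm const}\cdot l^d$.

It follows that all eigenvalues $h$ of the rotation generator on an $n$-dimensional representation are $O(n^{1/d})$. As in Sect. 4.1,

$$s\le\tfrac14\sum|h|=O(n^{1+1/d}),$$

which is the left inequality in (19).

### 6.2 The models

Choose a fundamental weight $\varpi$ of the Lorentz algebra with $d_i=d$. Let $Y_k$ be the irreducible representation of highest weight $k\varpi$, so that $\dim Y_k\asymp k^d$. The space $E_k=Y_k\oplus\bar Y_k^*$ has an invariant Hermitian form. A complex odd multiplet with creation operators in $E_k$ has $O(k^d)$ real components, and its states with $r$ quanta form $\wedge^rE_k$.

Let $\omega_i$ be a fundamental weight of $K$. Let $H_i$ be the Cartan element on which the $i$-th simple root of $K$ equals one and the others vanish. Denote by $U\subset E_k$ the sum of the eigenspaces of $H_i$ with positive eigenvalues, and put $r=\dim U$.

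The line $\wedge^rU$ is preserved by every generator of $K$ that does not lower $H_i$. It is therefore a highest-weight line, and its weight is $a_i(k)\,\omega_i$ for an integer $a_i(k)$. It is also the whole top eigenspace of $H_i$ in $\wedge^rE_k$. So *the representation $a_i(k)\,\omega_i$ occurs in $\wedge^rE_k$ exactly once.*

Since ${\rm tr}\,H_i=0$, we have $a_i(k)\,\omega_i(H_i)=\frac12{\rm tr}\,|H_i|$. The eigenvalues of $H_i$ are $O(k)$, and ${\rm tr}\,H_i^2\asymp k^{d+2}$. For $D\ge5$ the latter estimate holds because this trace is a fixed multiple of $\dim Y_k$ times the quadratic Casimir of $Y_k$. For $D=4$ it holds because $Y_k$ has spin $k/2$ under $K$. These two estimates bound ${\rm tr}\,|H_i|$ on both sides and give

$$c'k^{d+1}\le a_i(k)\le c''k^{d+1}\qquad(k\ge1) \tag{20}$$

with positive constants $c',c''$.

Now write $w=\sum l_i\omega_i$, where $l_i=O(s)$. If $l_i\ge c''$, choose $k=\lfloor(l_i/c'')^{1/(d+1)}\rfloor$. By (20),

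$$2^{-d-1}(c'/c'')\,l_i\le a_i(k)\le l_i .$$

One multiplet with $O(l_i^{d/(d+1)})$ components thus supplies a fixed fraction of $l_i\omega_i$. Repeat this step with the remainder until it is less than $c''$. The remainders decrease geometrically, so the total number of variables is $O(s^{d/(d+1)})$.

The bounded remainder is supplied by a bounded number of multiplets with one quantum each. For a non-spinor weight $\omega_i$, take an $i$-form, which contains $\omega_i$ once. For a spinor weight, take a Dirac spinor with the additional constraint $\bar\xi\gamma^\mu\pi_\mu\xi=\pm m$, the sign being chosen to select that weight.

It remains to give the other constraints. Let $S_a^\perp$ be the spin tensor of the $a$-th multiplet projected orthogonally to $\pi$, and let $S^\perp=\sum_aS_a^\perp$. Let $P_\ell$ be the basic invariant polynomials of $so(D-1)$, that is, the traces of even powers and, for odd $D$, the Pfaffian. Take (12) with the kinetic terms $i\bar\xi_a\dot\xi_a$ and impose

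$$\bar\xi_a\xi_a=r_a,\qquad P_\ell(S_a^\perp)=c_{a\ell},\qquad P_\ell(S^\perp)=c_\ell . \tag{21}$$

These constraints are covariant and polynomial. They are in involution on the mass shell, since each constraint on a single multiplet is invariant under the rotations and phase changes of that multiplet.

With symmetric ordering of the spin operators, the $P_\ell$ become generators of the centre of the enveloping algebra of $K$. Their eigenvalues distinguish its irreducible representations. We can therefore choose $c_{a\ell}$ to select in each multiplet the single representation found above. The highest weights of these representations add up to $w$, so $w$ occurs exactly once in their tensor product. Choosing $c_\ell$ to be its Casimir eigenvalues leaves exactly this representation. This proves the right inequality in (19).
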